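\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\ka}{\kappa}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\No}[1]{\textbf{#1}}

\begin{document}

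\title[Almost homogeneous Fano fourfolds]{Almost homogeneous actions of reductive groups on Fano fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-spherical actions with an open orbit of connected reductive groups on smooth Fano fourfolds, in every Picard rank.
Apart from restrictions of spherical actions and products with a homogeneous \(\bbP^1\), there are exactly 129 of them, all under \(\SL_2\times\bbG_m\).
We list them explicitly.
As a consequence, only finitely many smooth Fano fourfolds are almost homogeneous under a reductive group.
\end{abstract}

\maketitle

\section{Introduction}

Smooth complex Fano fourfolds form finitely many families \cite{KMM}, but no list comparable to the one for threefolds \cite{MM} is available.
One may hope to describe at least the most symmetric ones, on which a connected reductive group has an open orbit.
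Delcroix and Montagard \cite{DM} single out the classification of these \emph{almost homogeneous} actions as their goal.
They note that it is wide open, and they turn to spherical actions, where a Borel subgroup has an open orbit.
They classify those of rank at most two.
Rank four is the toric case of Batyrev and Sato \cite{Ba,Sa}, and they report work of G.~Hamm on rank three.

Without the spherical assumption, even finiteness is unclear.
A non-spherical homogeneous space has continuous families of invariant valuations, so its embeddings can have moduli.
On the other hand, this is where one meets, in dimension three, the quintic del Pezzo threefold and the Mukai--Umemura threefold \cite{MU}.
In this article we settle the non-spherical part of the problem in dimension four.

\begin{thm}\label{main}
Let a connected reductive group \(G\) act with finite kernel and with an open orbit on a smooth Fano fourfold \(X\).
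If the action is not spherical then, up to isogeny, exactly one of the following holds.
\begin{enumerate}
\item \(G=\SL_2\times\bbG_m\), and the action is the restriction of a spherical action of \(\SL_2\times\bbG_m^2\).
\item \(G=\SL_2\times\SL_2\) acts factorwise on \(X=\bbP^1\times Y\), where \(Y\) is a smooth Fano threefold with an open \(\SL_2\)-orbit.
\item \(G=\SL_2\times\bbG_m\), and the action is one of the 129 actions listed in the appendices.
\end{enumerate}
The 129 actions exist, and they are pairwise non-isomorphic, even up to automorphisms of \(G\).
The following table sorts them by the image \(\bG\subset\PGL_2\) of the generic stabilizer, and by whether \(\bbG_m\) acts semifreely, that is, freely outside its fixed locus.
\[
\begin{array}{l|ccccccccc|c}
\bG & 1 & \bbZ_2 & \bbZ_3 & D_2 & D_3 & D_4 & A_4 & S_4 & A_5 & \text{total}\\
\midrule
\text{semifree} & 25 & 44 & 0 & 14 & 14 & 0 & 4 & 2 & 1 & 104\\
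\text{not semifree} & 9 & 8 & 1 & 1 & 5 & 1 & 0 & 0 & 0 & 25
\end{array}
\]
\end{thm}

Here \(D_n\) is the dihedral group of order \(2n\).
In case (2), either \(Y\) is spherical under \(\SL_2\times\bbG_m\), and it appears in \cite{DM}, or it is one of the twelve threefolds of Table~\ref{threefolds}.

Restricting the first factor in case (2) to a torus leads to case (1) or (3).
Moreover, there are finitely many smooth spherical Fano varieties in each dimension \cite{AB}.
We thus read the following from the lists.

\begin{cor}
Up to isomorphism, only finitely many smooth Fano fourfolds are almost homogeneous under a connected reductive group.
Those which admit no spherical action have Picard rank at most five.
\end{cor}

As in \cite{DM}, the objects counted are actions.
A fourfold may carry several of them, and it may be spherical under another group, as are \(\bbP^4\) and \(Q^4\).
We do not enumerate the spherical actions of rank three, which govern case (1).

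Let us comment on earlier work.
Embeddings of \(\SL_2/\Gamma\) were studied by Luna and Vust \cite{LV} and by Moser-Jauslin \cite{MJ}.
The Fano ones can be found in \cite{CPS}, and Rogers \cite{Ro} computed combinatorial data for them.
In dimension four, Nakano \cite{Na} and Andreatta \cite{An} treated \(\SL_3\), whose open orbits are spherical.
Prokhorov and Zaidenberg \cite{PZ} studied a Fano--Mukai fourfold of genus ten with an action of \(\GL_2\), which is number~\No{21} in Appendix~\ref{appB}.
Lindsay \cite{Li1,Li2} recently studied \(\bbG_m\)-actions on Fano fourfolds of Picard rank one which are semifree or fix a subvariety of dimension at least two.
We know of no previous classification of non-spherical almost homogeneous Fano fourfolds.

The proof combines two quotients of \(X\).
The quotient by a maximal unipotent subgroup is a threefold with a two-dimensional torus action, which is encoded by a divisorial polytope in the sense of Ilten and S\"u\ss{} \cite{IS}.
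There we prove an analogue of Batyrev's positivity of primitive relations \cite{Ba}, Lemma~\ref{sums}, which provides all the a priori bounds.
The quotients by \(\bbG_m\) are almost homogeneous threefolds, related by wall crossings at integral levels, as in the work of Cho \cite{Cho} and Lindsay.
No computer calculation is used.

The article is organized as follows.
Section~\ref{s:prelim} sets up the combinatorics.
Section~\ref{s:hom} reduces the theorem to \(\SL_2\times\bbG_m\), and Section~\ref{s:three} treats threefolds.
Semifree actions are classified in Section~\ref{s:semifree}.
The other actions occupy Sections~\ref{s:noncyclic}, \ref{s:cyclic} and \ref{s:trivial}, according to whether \(\bG\) is non-cyclic, cyclic and non-trivial, or trivial.
Identifying isomorphic underlying fourfolds, and deciding which are K\"ahler--Einstein, are natural next steps that we do not take here.

\section{Preliminaries on embeddings of complexity one}\label{s:prelim}

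\subsection{Notation}

We work over \(\bbC\).
Let \(C=\bbG_m\) and \(G=\SL_2\times C\), with Borel subgroup \(B=UT\).
Let \(\Gamma\subset G\) be a finite subgroup which meets \(C\) trivially.
It is the graph of a character \(\chi\) of a subgroup \(\Gamma_1\subset\SL_2\), whose image in \(\PGL_2\) is \(\bG\).
We call \(\Gamma\) \emph{even} if \(-1\in\Gamma_1\), and \emph{odd} otherwise.
A point \(p\in\bbP^1/\bG\) is called a \emph{page}.
Its \emph{index} \(e_p\) is the order of the stabilizer in \(\bG\) of a point \(\tilde p\) above \(p\).

The \(B\)-semi-invariant rational functions on \(G/\Gamma\) are the \(\Gamma\)-invariant functions \(\varphi=f(x,y)t^m\).
Here \((x,y)\) is the bottom row in \(\SL_2\), and \(f\) is homogeneous of some degree \(d\).
The pairs \((d/2,m)\) form a lattice \(M\).
Let \(N_p\) be the lattice of homomorphisms from these functions to \(\bbZ\) which restrict to a multiple \(h\ord_p\) on \(\bbC(\bbP^1/\bG)^*\).
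We write its elements as \(v=(h,\ell,c)\), where
\[
v(\varphi)=\frac{h}{e_p}\ord_{\tilde p}f+\Big(\ell-\frac h{e_p}\Big)\frac d2+cm .
\]
The integer \(h\) is the \emph{multiplicity}.
The elements with \(h=0\) are called \emph{central}.
They form a lattice \(N_0\) independent of \(p\), and we write them as \((\ell,c)\).
Set \(\alpha^\vee=(2,0)\) and \(\xi=(0,-1)\).

The integral \(G\)-invariant valuations are the elements with \(h\geq0\) and \(\ell\leq0\).
Each page has one color \(\ka_p=(e_p,1,0)\).
We refer to \cite{LV} and \cite[\S16]{Ti} for these facts.

If \(\Gamma\) is even, then
\[
N_p=\{(h,\ell,c)\mid h,\ell\in\bbZ,\ c\equiv\theta_ph+\varepsilon\ell \bmod \bbZ\},
\]
where \(\varepsilon\in\{0,\hf\}\), \(e_p\theta_p\equiv\varepsilon\) and \(\sum_p(\theta_p-\varepsilon)\equiv0\).
By the standard presentation of \(\Gamma_1\), these data correspond exactly to the characters \(\chi\), with \(\chi(-1)=(-1)^{2\varepsilon}\).
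The bases of \(N_p\) are then the triples with determinant \(\pm1\).
If \(\Gamma\) is odd, then \(N_0=2\bbZ\times\bbZ\), and \(h\equiv\ell\bmod 2\) on \(N_p\).

\subsection{The polygon of a Fano embedding}

Let \(X\) be a smooth Fano embedding of \(G/\Gamma\).
Its \emph{rays} are the colors and the valuations of its \(G\)-stable prime divisors, which we call \emph{\(G\)-divisors}.
A page is \emph{special} if \(e_p>1\) or if it contains a non-central \(G\)-divisor.

The invariant volume form has order \(\ell_v-1\) along a ray \(v\).
Indeed, if \(x\) vanishes at \(\tilde p\), this form is, modulo \(U\), the product of \(xy\) with a logarithmic form, and \(v(xy)=\ell_v\).
Thus \(-K_X=\sum(1-\ell_v)D_v\).
The anticanonical ring \(\mathcal R\), hence \(X\) itself, is determined by \(\Gamma\) and the rays.

For \(u=(s,m)\in M\otimes\bbR\), put \(\delta=1+s\) and \(\pr uv=\ell_vs+c_vm\).
Define
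\[
\Psi_p(u)=\min_{v}\frac{1+\pr uv}{h_v},\qquad F=2\delta+\sum_p(\Psi_p-\delta),
\]
where \(v\) runs over the non-central rays of the page \(p\).
For a ray \(v\in N_p\), set \(t_v=1+\pr uv-h_v\Psi_p\).
Let \(P\) be the polygon defined by \(F\geq0\) and by \(t_\rho\geq 0\) for the central rays \(\rho\).
Writing out the inequalities \(v(\varphi)+k(1-\ell_v)\geq0\) shows that these data are the divisorial polytope \cite{IS} of the \(T\)-threefold \(Z=\Proj\mathcal R^U\).
In particular \(P\) is the moment polygon of \(X\), with \(\delta=d/2\).
The Picard rank of \(X\) is the number of \(G\)-divisors minus one, and for even \(\Gamma\)
\[
(-K_X)^4=48\int_P\delta F\,ds\,dm .
\]

\begin{defn}
A ray \(v\) is \emph{active} at \(u\in P\) if \(t_v(u)=0\).
The set of such points is its \emph{region}.
For a non-central ray it is a polygon, whose vertices with \(\delta>0\) are the \emph{nodes} of its page.
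For a central ray it is an edge of \(P\) on which \(F\not\equiv0\).
The other edges of \(P\) are \emph{null edges}.
One null edge lies on \(\delta=0\), and its ends are the \emph{corners}.
\end{defn}

Along the interior of a null edge each page has a single active ray, since the \(\Psi_p\) are concave.
On \(\delta=0\) all colors are active.

\subsection{Smoothness}

If \(\eta\in\mathcal R^U\) is a semi-invariant with \(d>0\), the local structure theorem \cite{BLV} gives \(X_\eta\simeq U\times Z_\eta\).
These open sets meet every non-trivial \(\SL_2\)-orbit.
Hence an embedding is smooth outside the fixed locus of \(\SL_2\) if and only if \(Z\) is smooth at the \(T\)-fixed points lying over the nodes.

To state the criterion, let \(y\) be a ray of a page \(q\), and fix rays \(v_r\) of multiplicity one in all pages \(r\neq p,q\).
Then \(y^*=y+h_y\sum v_r\) is an element of \(N_p\) of multiplicity \(-h_y\).
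If all \(v_r\) but one, say \(v\), are colors, then
\[
y^*=(-h_y,\ \ell_y-h_y(1-\ell_v),\ c_y+h_yc_v).
\]
By \cite[\S5]{LS}, or by linearizing the action of \(T\), smoothness over a node \(u\) reads as follows.
\begin{itemize}
\item[(N1)] If \(F(u)>0\) and \(u\) is a node of the page \(p\), the active rays in \(N_p\) form a basis of \(N_p\).
\item[(N2)] If \(F(u)=0\), all pages except two, \(p\) and \(q\), have a single active ray, of multiplicity one.
There are exactly three other active rays: \(x\) and \(x'\) in \(N_p\), and \(y\) in the page \(q\).
Moreover \((x,x',y^*)\) is a basis of \(N_p\).
\end{itemize}
In case (N2), at most one page has two active rays.
If a central ray is active there, each page has only one, and their multiplicities are pairwise coprime.
Nodes lie in \(M\), and \(t_v\) is an integer at the nodes of the page of \(v\).
At a vertex of \(P\) with \(\delta>0\), the values of \(F\) and of all \(t_v\) are integers.

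We write \(V_d\) for the space of binary forms of degree \(d\).

\begin{prop}\label{corners}
\begin{enumerate}
\item The fixed points of \(\SL_2\) are isolated and lie over corners.
The tangent space at such a point is \(V_3\) or \(V_1\oplus V_1\).
In the first case \(\bG=D_3\).
In the second case \(\Gamma\) is cyclic and meets \(\SL_2\) trivially, the two weights of \(C\) have non-zero sum, and the corner satisfies \textup{(N2)} with a single active \(G\)-divisor, for which \(\ell=-1\).
\item There is a fixed point over a corner if and only if \(\ell<0\) holds for an active \(G\)-divisor, or for the inner normal to the edge leaving the corner towards \(\delta>0\).
\end{enumerate}
\end{prop}

\begin{proof}
Each component of \(X^{\SL_2}\) contains a \(G\)-fixed point.
By Luna's slice theorem, its tangent space is an almost homogeneous \(G\)-module, which leaves the two stated cases.
In \(V_1\oplus V_1\), the \(U\)-invariants form a polynomial ring.
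The only \(G\)-divisor is given by the determinant, and the invariant volume form has a double pole along it.

A fixed point over the corner is the center of a valuation \(y\) such that \(h_y\Psi_p-\pr uy\) is maximal only at this corner (see \eqref{logdisc} below).
If \(v\) is an active ray or the normal, and \(\ell_v<0\), take \(y=2v+\alpha^\vee\).
Otherwise, let \(y\) be a valuation whose maximum is attained at the corner.
It is a non-negative combination of active rays and inner normals, so only those with \(\ell=0\) occur.
The maximum is then attained along a segment on which \(m\) is constant.
\end{proof}

The construction can be reversed.
Start with finitely many primitive invariant valuations whose regions are as in the definition above.
The ring \(\mathcal R^U\) is finitely generated by \cite{IS}, hence so is \(\mathcal R\).
Then \(\Proj\mathcal R\) is a normal embedding with these \(G\)-divisors and with ample anticanonical class.
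We obtain the following.

\begin{prop}\label{existence}
Assume that all nodes satisfy \textup{(N1)} or \textup{(N2)}, and that each corner either carries no fixed point or has the same active rays as the origin of \(V_3\).
Then the rays define a smooth Fano embedding.
\end{prop}

\subsection{Sums of rays}

Consider a sum of rays \(y=\sum n_vv\) with positive rational coefficients.
It is \emph{balanced} of height \(H\) if \(\sum n_vh_v=H\) in every page, except possibly in one page \(p\) where this sum is larger.
Pages of index one which are not written contribute \(H\ka\) tacitly.
If \(k\) pages are written, then \(y\in N_p\otimes\mathbb Q\) satisfies
\[
\ell_y=\sum n_v\ell_v-(k-2)H,\qquad c_y=\sum n_vc_v .
\]
We define the \emph{degree} of the sum as \(\deg y=\sum n_v-(k-2)H\).
The definitions give the identity
\begin{equation}\label{identity}
\sum n_vt_v+HF=\deg y+\pr uy-h_y\Psi_p ,
\end{equation}
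where the tacit colors are included on the left.
The right-hand side equals \(\deg y\) if \(y=0\), and \(\deg y-1+t_y\) if \(y\) is a ray.

\begin{lem}\label{sums}
Let \(y\in N_p\) be a non-zero balanced sum of at least two different rays, with \(\ell_y\leq0\).
Then \(\deg y>1\).
If \(\deg y\leq2\), then \(y\) is primitive and one of the following holds:
\begin{enumerate}
\item \(y\) is a ray;
\item \(\deg y=2\), and the rays of the sum are active at a common point.
If \(H>0\), they are all active along a null edge, so that each page contributes a single ray.
\end{enumerate}
\end{lem}

\begin{proof}
The element \(y\) is an invariant valuation.
Its log discrepancy \(A(y)\) is a positive integer, at least equal to the codimension of its center.
Since a multiple of \(-K_X\) is base point free, some semi-invariant section does not vanish along this center.
This gives
\begin{equation}\label{logdisc}
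A(y)=\max_{u\in P}\,\big(h_y\Psi_p(u)-\pr uy\big),
\end{equation}
and the maximum is attained on the moment polytope \(\Pi\) of the center.
By \eqref{identity}, \(A(y)\leq\deg y\).
If equality holds, then \(HF\) and the \(t_v\) of the sum vanish on \(\Pi\).
In that case \(\Pi\) is not the region of a ray, so the center is not a divisor and \(A(y)\geq2\).

Hence \(\deg y>1\).
If \(\deg y\leq2\), either \(A(y)=1\) and \(y\) is a ray, or \(A(y)=\deg y=2\), \(y\) is primitive and its center is a surface.
This surface is not fixed pointwise by \(\SL_2\), so it defines a curve in \(Z\).
If \(F\) vanishes on \(\Pi\), this curve is the closure of a \(T\)-orbit and \(\Pi\) is a null edge.
\end{proof}

\begin{cor}\label{equal}
Consider a balanced sum \(y\) of degree two with \(\ell_y\leq0\).
Assume that it consists of one ray of multiplicity \(H\geq2\) in each of two pages, and of rays of multiplicity one, with integer coefficients, in the other pages.
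If some page contributes two different rays, then \(y=0\).
\end{cor}

\begin{proof}
Otherwise \(y\) is a central ray.
At an end of its edge with \(\delta>0\), \eqref{identity} reads \(\sum n_vt_v+HF=1\) with integer terms.
So \(F=0\), and only one ray of the sum is inactive.
But (N2) requires that one of the two multiple rays, and one of the two rays of the same page, be inactive.
\end{proof}

Note also that a ray is never the midpoint of two other rays, since its region would be too small.

\subsection{Levels}\label{s:levels}

We use the standard theory of \(\bbG_m\)-actions and their quotients \cite{BB,Th}.
The \emph{level} of a component of \(X^C\) is its coordinate \(m\).
Its normal weights split into \emph{ascending} weights \(a_i>0\) and \emph{descending} weights \(b_j>0\).
We call \((a_1,\dots;b_1,\dots)\) its \emph{type}.
Its level is \(\sum b_j-\sum a_i\).
The highest and lowest components are the \emph{sink} and the \emph{source}.
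An orbit of weight \(w\) joins two levels which differ by a positive multiple of \(w\).
The edges of regions correspond to such orbits, so we also speak of their weights.

For \(m\notin\bbZ\), let \(Y_m\) be the quotient by \(C\) at level \(m\).
It is an embedding of \(\SL_2/\Gamma_1\), described by the corresponding slice of \(P\).
When the level decreases, a \(G\)-divisor can appear only at a component with a single ascending weight \(a\).
If \(x\) and \(x'\) are the two other basis vectors at the corresponding node, this \emph{new ray} \(z\) satisfies
\begin{equation}\label{newray}
az=bx+b'x'-\xi,\qquad\text{at level } b+b'-a \qquad (b,b'\geq0).
\end{equation}
The other changes occur where edges defined by the rays already known meet.
Every fixed component is \(\SL_2\)-stable.
So, as long as \(Y_m\) has a single closed orbit, there is at most one component per level, and it is found on the boundary of \(P\).

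\begin{lem}\label{free}
If \(C\) acts freely at level \(\hf\) and \(Y_{1/2}\) is Fano, then the action is semifree.
\end{lem}

\begin{proof}
At level zero, all ascending weights equal one.
A component with two of them would give a \(K\)-trivial curve in \(Y_{1/2}\).
So the components of level zero have type \((1;1)\), and every non-trivial orbit whose range of levels contains zero is free.
By Proposition~\ref{corners}, a non-extremal component has type \((a;b)\), \((a;b,b')\), \((a,a';b)\) or \((a,a;b,b)\).
At a positive level, an ascending weight larger than one thus forces a descending weight larger than one.
Descending repeatedly, we would reach level zero.
The same argument applies to negative levels.
\end{proof}

\begin{lem}\label{short}
Assume that all levels lie in \([-2,2]\) and that the action is not semifree.
Then the sink and the source have levels \(\pm2\), and there are surfaces of types \((1;2)\) and \((2;1)\) at levels \(1\) and \(-1\).
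If \(Y_{3/2}\) has a single closed orbit, there is no other fixed component.
\end{lem}

\begin{proof}
The weights at the sink and the source equal one, as \(C\) acts faithfully.
An orbit of larger weight therefore has weight two and joins non-extremal components of levels \(\pm1\).
Their types follow.
In the last case, a component of level zero would meet the closed orbit, and it would have an ascending weight two.
\end{proof}

\section{Homogeneous spaces of dimension four}\label{s:hom}

We may replace \(G\) with the product of a simply connected semisimple group and a torus which acts faithfully.

\begin{prop}
In the situation of Theorem~\ref{main}, either case \textup{(2)} holds, or \(G=\SL_2\times\bbG_m\) and the generic stabilizer is finite.
\end{prop}

\begin{proof}
Let \(G/H\) be the open orbit, and \(Q\) the stabilizer of its general \(B\)-orbits.
By the local structure theorem \cite{BLV,Ti}, the dimension of \(G/Q\), the rank and the complexity add up to four, and \(Q\) contains no simple factor of \(G\).
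The rank and the complexity are positive, since \(G/H\) is not spherical.
So the semisimple part of \(G\) is \(\SL_2\), \(\SL_2^2\) or \(\SL_3\).
The group \(H\) embeds in it, and has no open orbit in the flag variety.

For \(\SL_2\), the group \(H\) is thus finite, and the torus has dimension one.
For \(\SL_3\), we have \(\dim H\geq4\).
Then \(H\) contains a maximal unipotent subgroup, or \(\GL_2\), or a maximal torus together with the unipotent radical of a maximal parabolic subgroup.
All these are spherical.
For \(\SL_2^2\), a connected subgroup of dimension at least two with no open orbit in \(\bbP^1\times\bbP^1\) lies in one factor.
Hence \(H^0\) is a Borel subgroup of this factor, and the torus is trivial.
The orbits of this factor have dimension at most one, so it has no fixed point in the smooth variety \(X\).
It follows that \(X=\bbP^1\times Y\).
\end{proof}

\begin{prop}
The action of \(\SL_2\times C\) on \(X\) extends to a spherical action of \(\SL_2\times\bbG_m^2\) if and only if there are at most two special pages.
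\end{prop}

\begin{proof}
If there are at most two special pages, they are fixed by a maximal torus of \(\SL_2\) containing \(\Gamma_1\).
Right multiplication by this torus preserves each \(G\)-divisor.
It thus acts on \(\mathcal R\), and the resulting action is spherical.
Conversely, an additional central \(\bbG_m\) acts by right multiplications.
It acts non-trivially on \(\bbP^1/\bG\) and fixes the special pages.
\end{proof}

It remains to classify the embeddings which satisfy the following.

\begin{assumption}
From now on, there are at least three special pages.
\end{assumption}

\section{Conventions, and dimension three}\label{s:three}

We number the special pages \(1,2,3,\dots\).
The first three indices are \((n,n,1)\) if \(\bG=\bbZ_n\), and \((2,2,n)\) if \(\bG=D_n\).
We abbreviate
\[
[c]=(1,0,c),\qquad [c]_2=(2,0,c),\qquad \nu=(1,-1,0).
\]
We will always find exactly three special pages, so that no moduli arise.
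The normalizer of \(\Gamma_1\) permutes pages of equal index, and inverting \(C\) changes the sign of \(c\).
We work up to these symmetries.

Section~\ref{s:prelim} applies to a smooth projective embedding \(Y\) of \(\SL_2/\Gamma_1\), with the coordinate \(c\) deleted.
Then \(P\) is a segment, and conditions (N1) and (N2) do not depend on the polarization.

\begin{prop}\label{dim3}
Let \(Y\) have at least three special pages.
\begin{enumerate}
\item Assume that \(Y\) has no central ray.
Then \(\Gamma_1\) is even, there are three special pages, every stable divisor is a ray \((1,0)\), and there is a single closed orbit.
The special pages without a stable divisor are two pages of indices \(2\) and \(3\), or one page of index \(2\), or there is none.
The threefold is Fano if and only if the other indices are less than \(6\), \(4\) or \(3\), respectively.
\item Assume that \(Y\) has a central ray.
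If \(\Gamma_1\) is even, each special page contains the ray \((1,0)\).
The threefold is Fano only if \(\Gamma_1=\{\pm1\}\) and there are three special pages, each with \((1,0)\) as its only stable divisor.
\end{enumerate}
\end{prop}

\begin{proof}
If \(\Gamma_1\) is even, (N1) shows that the ray following a color is \((1,0)\), and that later rays have \(\ell<0\).
For \(-K_Y\), the ray \((1,0)\) becomes active at \(\delta=e_p\).

Without a central ray, the right end of \(P\) satisfies (N2).
Let \((h_1,\ell_1)\) and \((h_2,\ell_2)\) be the active rays in the two distinguished pages, which we may take to be special.
Let \(a\geq1\) be the sum of \(1-\ell\) over the other active rays.
The basis condition says that \(h_1h_2a-h_1\ell_2-h_2\ell_1\) equals \(1\) if \(\Gamma_1\) is even, and \(2\) if it is odd.
In the odd case \(a\geq2\) and \(h_i-\ell_i\geq2\), so this number is at least four.
In the even case we get \(a=1\), and the two rays are \((2,1),(3,1)\), or \((2,1),(1,0)\), or \((1,0),(1,0)\).
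For \(-K_Y\), the right end is at \(\delta=6\), \(4\) or \(3\).
Every invariant valuation has a center containing the closed orbit at this end.

With a central ray, the last ray of each page has multiplicity one.
Suppose that \(Y\) is Fano, with \(k\) special pages.
In the odd case, \(P\) ends at \(s=\hf\), where \(F\leq 3-k\leq0\), which is impossible.
In the even case it ends at \(s=1\), where \(0<F\leq4-k\).
So \(k=3\), the last rays have \(\ell=0\), and \(e_p<2\).
\end{proof}

We obtain twelve Fano threefolds, all well known \cite{MU,CPS,Ro}.
Seven of them are \(V_{22}\), \(V_5\), \(Q^3\), \(\bbP^3\), the flag threefold \(W\), \(\bbP^1\times\bbP^2\) and \((\bbP^1)^3\).
The others are the blowups of the last five along their closed orbits, with Mori--Mukai numbers 2.21, 2.27, 3.13, 3.17 and 4.6.
Their cones of curves are simplicial \cite{MM}.
In Table~\ref{threefolds}, a line bundle is recorded by its degrees on the minimal extremal curves.

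\begin{table}[ht]
\small
\[
\begin{array}{llllll}
\toprule
Y&\bG&-K_Y&\text{smooth divisors}&\text{long caps }(a,b\geq0)&\text{count}\\
\midrule
V_{22}&A_5&1&&&1\\
V_5&S_4&2&&&2\\
Q^3&A_4&3&&&3\\
\bbP^3&D_3&4&&-1&5\\
2.21&A_4&(1,1)&(2,-1)&&1\\
2.27&D_3&(2,1)&(0,2),\,(2,-1)&(-1,a),\,(1,-1)&9\\
W&D_2&(2,2)&(2,0)&(-1,a)&12\\
\bbP^1\times\bbP^2&\bbZ_2&(3,2)&(1,2),\,(2,0)&(a-1,-1),\,(-1,a)&32\\
3.13&D_2&(1,1,1)&(1,1,-1)&(0,a+1,-1)&2\\
3.17&\bbZ_2&(2,1,1)&(0,1,1),\,(1,1,-1)&(-1,a,b),\,(a,0,-1),\,(0,a+1,-1)&12\\
(\bbP^1)^3&1&(2,2,2)&(1,1,0)&(-1,a,b)&19\\
4.6&1&(1,1,1;1)&(0,0,-1;1),&(0,a+1,b+1;-1),\,(a,b,-1;0),&6\\
&&&(1,1,1;-1)&(a,-1,-1;1),\,(-1,-1,-1;2)&\\
\bottomrule
\end{array}
\]
\caption{The twelve threefolds, their smooth stable prime divisors, and their long caps.
Entries are given up to permuting the coordinates with equal anticanonical degree, except for the last coordinate of 4.6.}
\label{threefolds}
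\end{table}

\section{Semifree actions}\label{s:semifree}

\subsection{Combinatorial data}

\begin{defn}
A \emph{short cap} on \(Y\) is a line bundle \(L\) such that \(-K_Y+L\) is ample.
A \emph{long cap} is a line bundle \(L=\beta^*L'+E\) obtained as follows.
The map \(\beta:Y\to Y'\) blows up disjoint smooth curves (possibly none), with exceptional divisor \(E\).
There is a \(\bbP^{k-1}\)-bundle \(Y'\to S\) with \(2\leq k\leq4\), and \(L'\) has degree \(-1\) on the lines in its fibers.
Finally, \(-K_{Y'}+L'\) is ample, and \(-K_{Y'}+kL'\) is the pullback of an ample bundle on \(S\).
\end{defn}

A line bundle may be both a short and a long cap.
It then counts as two caps.

\begin{prop}\label{caps}
Semifree actions correspond bijectively to the data of a threefold \(Y\) of Table~\ref{threefolds}, a smooth stable divisor \(A\subset Y\) (possibly empty), and two caps \(L_\pm\) such that \(L_++L_-=-A\).
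Inverting \(C\) exchanges the two caps.
\end{prop}

\begin{proof}
Let the action be semifree.
By Proposition~\ref{corners}, the non-extremal components have types \((1;1,1)\), \((1;1)\) and \((1,1;1)\), at levels \(1\), \(0\) and \(-1\).
The level \(k\) of the sink \(S\) is its codimension.

The quotient \(Y\) at level zero is smooth, and the components of level zero map onto a smooth divisor \(A=\{f=0\}\).
Over \(Y\), the semistable locus is \(\{xy=f\}\) in a sum of two line bundles.
The functions of weight \(\pm1\) form line bundles \(L_\pm\) with \(L_++L_-=-A\).
The bundle \(-K_X\) descends to \(-K_Y\), which is therefore ample.
Every \(G\)-divisor not fixed by \(C\) meets level zero, so \(X\) and \(Y\) have the same special pages.

For \(0<m<1\), we have \(Y_m=Y\), polarized by \(-K_Y+mL_+\).
If \(k=1\), then \(S\simeq Y\) and \(L_+\) is a short cap.
Otherwise, crossing level one is a smooth blowdown \(Y\to Y'\), and \(Y'\) is the projectivized normal bundle of \(S\).
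The polarizations at levels \(1\) and \(k\) show that \(L_+\) is a long cap.
The same holds for \(L_-\).
If \(k_+\) and \(-k_-\) are the extreme levels, then
\[
\mathcal R_j=\bigoplus_{-jk_-\leq m\leq jk_+}H^0\big(Y,-jK_Y+|m|L_{\operatorname{sign}m}\big),
\]
with multiplication given by the equation of \(A\).
So the data determine \(X\).

Conversely, given the data, this formula defines the ring attached to a set of rays.
There is one ray for each stable divisor of \(Y\), a second one for each component of \(A\), and \(\pm\xi\) for each short cap.
Its \(\Proj\) is covered by the semistable loci at integral levels.
At level zero, this locus is \(\{xy=f\}\).
At level one of a long cap, it is locally the spectrum of the extended Rees algebra of a smooth curve in \(Y'\).
At the other levels it is a \(C\)-torsor over \(Y'\), or a vector bundle over \(S\).
All these are smooth.
\end{proof}

\subsection{Enumeration}

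The long caps in Table~\ref{threefolds} are read from the extremal contractions.
The threefolds 2.21, 2.27, 3.13 and 3.17 blow down only to \(Q^3\), \(\bbP^3\), \(W\) and \(\bbP^1\times\bbP^2\), respectively.
Among them, 2.27 and 3.17 are also \(\bbP^1\)-bundles.
The threefold 4.6 blows down to \((\bbP^1)^3\), and to \(\bbP^3\) blown up along two, one or no lines.
The short caps are the \(L\) for which all coordinates of \(-K_Y+L\) are positive.

Two stable divisors always meet, except for the three exceptional divisors of 4.6 over \(\bbP^3\).
If \(A\) contained two of these, both caps would have last coordinate \(-1\).
The other coordinates of \(L_++L_-\) would then add up to at least four, instead of two.
So \(A\) is empty or irreducible.

The coordinates of caps are bounded below, so \(L_++L_-=-A\) has finitely many solutions.
All of them are written out in Appendix~\ref{appA}.
There are 104.

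\begin{exa}
Let \(Y\) be the threefold 2.27.
The short caps are the \((l_1,l_2)\) with \(l_1\geq-1\) and \(l_2\geq0\).
For \(A=0\), the solutions \((0,0)\), \(\pm(1,0)\) and \(\pm(1,-1)\) give \(1+2+2\) actions, since \((-1,0)\) and \((-1,1)\) are both short and long.
For \(A=(2,-1)\), the pair \((-1,0),(-1,1)\) gives four actions.
For \(A=(0,2)\) there is no solution.
\end{exa}

In the next three sections, \emph{the action is assumed not to be semifree}.
Bold numbers refer to Appendix~\ref{appB}.

\section{Non-cyclic stabilizers}\label{s:noncyclic}

\begin{prop}
If \(\bG\) is not cyclic, then \(X\) is one of \No{19} to \No{25}.
\end{prop}

\begin{proof}
An open subset of \(X\) retracts equivariantly onto the sink.
So the sink has an open \(\SL_2\)-orbit, whose stabilizer contains \(\Gamma_1\).
It is thus a divisor, or the surface \(\bbP^2\supset\SL_2/N(T)\), or the origin of \(V_3\).
In the second case, the normal space is an irreducible \(N(T)\)-module, for otherwise there would be no open orbit.
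Hence the weights equal one, and the level is \(1\), \(2\) or \(4\).
The same holds for the source.

\textbf{Step 1: all levels lie in \([-2,2]\).}
By Lemma~\ref{short}, both ends are \(\bbP^2\).
The threefold \(Y_{3/2}\) has Picard rank two.
By Proposition~\ref{dim3}, it has rays \((1,0)\) in two pages, and the last special page has index two.
At level one, a ray \(x\) with \((h,\ell)=(2,0)\) appears.
Its sum with the colors of the two other pages has degree one, so it vanishes by Lemma~\ref{sums}.
Thus \(\bG=D_n\), and we may assume that \(x=[0]_2\) lies in page 3.
By \eqref{newray}, this page also contains \([\pm\hf]\).
The only other \(G\)-divisor is a ray \([c]\) in page 1.

The lattices give \(2c\equiv\varepsilon\equiv n/2\).
At levels \(\pm2\) the polygon extends to \(\delta=2(1\pm2c)\), so \(|c|<\hf\).
Hence \(c=0\) if \(n\) is even, and \(|c|=\qt\) if \(n\) is odd.
At levels \(\pm1\), the ray \(x\) is active for \(n/2\leq\delta\leq3\pm2c\), and these segments have positive length.
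So \(n\leq4\), and we get \No{19}, \No{20} and \No{25}.

\textbf{Step 2: the sink is a point.}
Now \(\bG=D_3\) and \(Y_{7/2}=\bbP^3\).
The discriminant is the ray \(x_1=[-\qt]\) of page 1.
By Lemma~\ref{free}, a new ray appears at level \(1\), \(2\) or \(3\).
The first one is \(b\ka_2+b'\ka_3^*-\xi\), with \(\ka_3^*=(-3,-2,-\frac34)\).
It is a valuation only if \((b,b')\) is \((1,1)\), \((2,1)\) or \((2,2)\).
In the first case \(Y_{1/2}\) is the threefold 2.27, which Lemma~\ref{free} excludes.
Two cases remain.
\begin{itemize}
\item[(a)] The ray \(x_2=[\qt]\) of page 2 appears at level two.
The next edge is \(\delta=3\), of weight two.
\item[(b)] The ray \(x_0=[0]_2\) of page 3 appears at level three.
The next edge is \(\delta=3-m/2\), of weight two.
\end{itemize}

Assume that the source is also a point.
Its discriminant is then \(x_2\).
If \(x_0\) is not a ray, case (a) holds at both ends, the edge \(\delta=3\) joins the levels \(\pm2\), and we get \No{21}.
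Otherwise case (b) holds at both ends.
Edges of weight two then join the levels \(3\), \(1\), \(-1\) and \(-3\), and we get \No{22}.

Assume now that the source has level at least \(-2\).
At levels \(m\leq0\), all descending weights then equal one.
In case (a), the edge ends at level zero with type \((2;1,1)\), and the new ray is \([\hf]\) in page 3.
At level \(-1\), the color \(\ka_1\) becomes active on the boundary, so no further ray appears.
This is \No{23}.

In case (b), the divisor \(x_0\) is fixed by \(-1\in C\).
The edge ends at level \(-1\) with type \((2;1)\), or at level one with type \((2;2,1)\).
The first option adds \([\hf]\) to page 3 and gives \No{24}.
The second adds \(x_2\).
It leads to a component of type \((2,1;2)\) at level \(-1\), which is impossible.
\end{proof}

\section{Cyclic stabilizers}\label{s:cyclic}

Assume that \(\bG=\bbZ_n\) with \(n\geq2\).

\subsection{The third page}

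\begin{prop}\label{third}
There are exactly three special pages, and \(n\leq3\).
If \(n=3\), the only \(G\)-divisor of page 3 is \([0]\).
If \(n=2\), the \(G\)-divisors of page 3 are among \([0]_2\), \(\nu\), \([0]\) and \([\pm\hf]\).
\end{prop}

\begin{proof}
Let \(v\) be a \(G\)-divisor of multiplicity \(h\), in a page of index one with color \(\ka\).

Assume that \(h\geq2\).
The sum \(\ka_1+\ka_2+v+\max(n-h,0)\ka\) has \(\ell\leq0\) and degree \(3-\min(h,n)\leq1\).
It vanishes by Lemma~\ref{sums}, so \(v=[0]_2\).
If \(n\geq3\), consider a vertex of \(P\) with \(\delta>1\).
There \(t_\ka>0\), so by \eqref{identity} the three multiple rays \(\ka_1\), \(\ka_2\) and \(v\) are active and \(F=0\).
This contradicts (N2).

Assume that \(h=1\).
By Corollary~\ref{equal}, the sum \(\ka_1+\ka_2+(n-1)v+\ka\) vanishes or has \(\ell>0\).
This leaves \((n,v)=(3,[0])\), \((2,\nu)\) or \((2,[c])\).
In the last case, \(\ka_1+\ka_2+2v=(0,2c)\) is zero or primitive.

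Finally, let \(v'\) be a \(G\)-divisor in a fourth page.
If one of the sums above vanishes, replacing \(h_{v'}\ka_4\) with \(v'\) in it contradicts Lemma~\ref{sums} or Corollary~\ref{equal}.
So \(v\) and \(v'\) are both of the form \([c]\), with \(n=2\).
Then \(\ka_1+\ka_2+2v+v'+\ka_4\) contradicts Corollary~\ref{equal}.
\end{proof}

\subsection{Three multiple pages}

\begin{prop}
If page 3 contains \([0]_2\), then \(X\) is \No{10}, \No{11} or \No{12}.
\end{prop}

\begin{proof}
Set \(z_1=\ka_1\), \(z_2=\ka_2\) and \(z_3=[0]_2\).
The sum \(z_1+z_2+z_3=0\) has degree one.
By Lemma~\ref{sums}, there is no other ray of multiplicity at least two.
For a ray \(y\) of multiplicity one in page \(i\), set \(\hat y=2y-z_i\in N_0\).
Then
\[
2F=1+\sum_{i=1}^3\min\big(0,\ \min_y(1+\pr u{\hat y})\big).
\]
By \eqref{identity}, at a vertex of \(P\) with \(\delta>0\) we have \(F=0\), and exactly two of the \(z_i\) are active.
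By (N2), there is no central ray.
Moreover, the other active rays \(y\) and \(y'\) lie in different pages, and \((\hat y,\hat y')\) is a basis of \(N_0\) on which \(u\) takes the values \(-2\) and \(-1\).
The boundary of \(P\) thus alternates between edges \(E(y)=\{\pr u{\hat y}=-2\}\) and \(E(y,y')=\{\pr u{\hat y+\hat y'}=-3\}\).
Let \(y_1,\dots,y_r\) be the \(G\)-divisors of the successive edges \(E(y)\), starting from the upper corner.
Every \(G\)-divisor of multiplicity one occurs, since its region is stable under dilation within \(P\).

The ray \(z_3\) is inactive at the corners.
So the first edge is \(E(y_1)\) with \(y_1\) in page 3, or \(E(y',y_1)\) with \(y'\) in page 3.
In the first case \(\hat y_1=(0,-1)\).
In the second case, Proposition~\ref{corners} gives \(y'=\ka_3\).
As \(\hat\ka_3=\alpha^\vee\), we get \(\hat y_1=(\ell,-\hf)\) with \(\ell<0\) odd.
The same holds for \(\hat y_r\), with the opposite sign of \(c\).
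In particular \(r\geq2\).

If \(r=2\), the basis condition leaves \((-1,-\hf),(-1,\hf)\) and \((-1,-\hf),(0,1)\).
These are \No{10} and \No{11}.
If \(1<i<r\), write \(\hat y_{i-1}+\hat y_{i+1}=b\hat y_i\).
The ray \(y_{i+1}\) is inactive at the first end of \(E(y_i)\), which means that \(b\leq0\).
All \(\hat y_i\) lie in the half-plane \(\ell\leq0\).
So \(r=3\), \(\hat y_1=-\hat y_3=(0,-1)\), and \(\hat y_2=(-1,c)\) with \(c\in\hf+\bbZ\).
The vertices at levels \(\pm2\) have \(\delta=2\pm2c>0\).
Hence \(|c|=\hf\), and we get \No{12}.
\end{proof}

From now on, the rays of page 3 have multiplicity one.

\subsection{Two isolated cases}

\begin{prop}
If \(n=3\), then \(X\) is \No{18}.
If \(n=2\) and page 3 contains \(\nu\), then \(X\) is \No{13}.
\end{prop}

\begin{proof}
Write \(n=1+2\sigma\), so that page 3 contains \(v=(1,1-1/\sigma,0)\).
For \(n=3\) we have \(\varepsilon=0\).
For \(n=2\) we have \(\varepsilon=\hf\), since otherwise \((\ka_3+\nu)/2\) would contradict Lemma~\ref{sums}.
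In both cases \((0,1/\sigma)\) is primitive in \(M\).
Apply Lemma~\ref{sums} to \(\rho=\ka_1+\ka_2+nv=(-1/\sigma,0)\).

Suppose that \(\rho\) defines a null edge, on the line \(\delta=n\).
At its upper end, a \(G\)-divisor \(z\) of page 1 or 2 is active.
Along the edge, \(t_z=1+2\sigma\ell_z-h_z+c_zm\) decreases to zero, and the constant term is non-positive.
So the upper end has \(m\leq0\).
Likewise the lower end has \(m\geq0\), which is absurd.

Thus \(\rho\) is a ray, and on its edge \(t_{\ka_1}+t_{\ka_2}+nt_v+nF=1\).
At the upper end, \(F=0\) and \(v\) is active.
We may assume that \(\ka_1\) is active there, together with a \(G\)-divisor \(x=(h,\ell,c)\) of page 2, and that \(t_{\ka_2}=1\).
Condition (N2) gives \(c=-\sigma/n\), and this end is at \(\sigma m=n+n\sigma\ell-\sigma h\).
The lower end has a similar ray \(x'=(h',\ell',\sigma/n)\).
The lattice length of the edge is therefore
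\[
\Lambda=2n+n\sigma(\ell+\ell')-\sigma(h+h').
\]

By Corollary~\ref{equal}, \(\rho+\ka_2\) is not a ray.
So \(\ka_2\) is active along a segment of the edge.
As \(t_x\) is an integer at both ends of this segment, its lattice length is a multiple of \(n\).
Starting from the upper end, \(t_{\ka_2}\) decreases by at most \(1/h\) per lattice step.
Hence \(\Lambda\geq n+h\), and likewise \(\Lambda\geq n+h'\).
This forces \(h=h'=1\) and \(\ell=\ell'=0\).
As \(x-x'\notin N_0\), the ray \(x'\) lies in page 1.

The null edges leaving the two ends reach \(s=0\) after one lattice step, at the levels \(\pm m_0\), where \(m_0=(n+1)/\sigma\).
There \(\ka_3\) becomes active, and \(\Psi_2=\mp1/n\).
Any other \(G\)-divisor \(z\in N_2\) has \(t_z\geq1\) at these two vertices, which gives \(c_z=-h_z/(nm_0)\).
Then \(t_z<1\) at the upper end of the edge of \(\rho\), which is impossible.
The same argument applies to page 1.
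Finally, a ray \([\pm\hf]\) in page 3 would make \(v\) inactive at one end of this edge.
\end{proof}

\subsection{The other cases}

We are left with \(n=2\), where all \(G\)-divisors of page 3 are of the form \([c]\).

\begin{prop}
If page 3 contains \(v=[-\hf]\), then \(X\) is \No{17}.
\end{prop}

\begin{proof}
Here \(\varepsilon=\hf\) and \(\theta_1\equiv-\theta_2\equiv\pm\qt\).
We apply Lemma~\ref{sums} to \(\ka_1+\ka_2+2v=\xi\).

Suppose that \(\xi\) is a ray.
The sink is then a divisor, so \(Y_{1/2}\) is smooth, and it is not Fano by Lemma~\ref{free}.
By Proposition~\ref{dim3}, the slices \(0<m<1\) involve a central ray \(\rho=(-1,c)\), and a ray \([c_i]\) in each page \(i=1,2\).
The latter is active only for \(2+2c_im\leq\delta\leq2+cm\).
So \(\rho\), \(\ka_i\) and \([c_i]\) are active at a node of level zero, and (N1) gives \(c-2c_i=1\).
Hence \(c_1=c_2\), which contradicts \(\theta_1\not\equiv\theta_2\).

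So \(\ka_1\), \(\ka_2\) and \(v\) are active along a null edge at level two.
By Proposition~\ref{dim3}, \(Y_{3/2}=\bbP^1\times\bbP^2\), with rays \(v\) and \(y=[c]\) in page 1.
By Lemma~\ref{free}, a new ray appears at level one, and it does not come from the blowup of the closed orbit.
Since page 3 has no multiple ray, the new ray is \(z=2y-\xi\).
Corollary~\ref{equal} gives \(z+\ka_2+\ka_3+v=0\), so \(z=[\hf]_2\) and \(c=-\qt\).

The next edge is \(\delta=3-m/2\), of weight two.
It does not meet the regions of \(\ka_1\) and \(\ka_3\), so it ends with a new ray, at an odd level \(b+b'-2\leq-1\).
The type is thus \((2;1)\), and the ray is \([\frac34]\).
Below level \(-1\) the action is free, and by \eqref{newray} no other ray appears.
\end{proof}

\begin{prop}
If page 3 contains \(v=[0]\), then \(X\) is \No{14}, \No{15} or \No{16}.
\end{prop}

\begin{proof}
Here \(\varepsilon=0\), so \(v\) is the only \(G\)-divisor of page 3, \(M=\bbZ^2\), and \(\SL_2\) has no fixed point.

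\textbf{Step 1: the ends.}
The \(G\)-divisors active at the upper corner have \(\ell=0\), and the edge leaving it reaches \(s=0\).
If this edge is central, the sink is a divisor.
Otherwise it ends at a node where \(\ka_3\) and \(v\) are active.
The other active rays there are \(y=[c]\), say in page 1, and a ray \(y'\) of page 2.
Condition (N2) reads \(c_{y'}+h_{y'}c=-1\).

If \(y'=\ka_2\), then \(y=[-\hf]\), the sink is a curve at level three, and \(Y_{5/2}=\bbP^1\times\bbP^2\).
If \(y'\) is a \(G\)-divisor, then \(c_{y'}=c\), because both rays are active at the corner.
As \(2c\in\bbZ\), both rays are \([-\hf]\), the sink has level two, and \(Y_{3/2}\) is the threefold 3.17.
In all cases the weights at the sink equal one.
The same holds for the source.

Suppose that all levels lie in \([-2,2]\).
By Lemma~\ref{short}, pages 1 and 2 both contain \([-\hf]\) and \([\hf]\), whereas new rays appear in only one page.
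So we may assume that the sink has level three.
Note that at negative levels all descending weights equal one.

\textbf{Step 2: the first new ray.}
By Lemma~\ref{free}, it appears at level one or two.
It is \(b\ka_2^*+b'y-\xi\), with \(\ka_2^*=(-2,-1,0)\).
This is a valuation for \((b,b')=(1,1)\), \((0,3)\), \((0,2)\) and \((1,2)\).
The first case gives the threefold 3.17, and it is excluded by Lemma~\ref{free}.

In the case \((0,3)\), the new divisor is fixed by the cube roots of unity.
Its edge of weight three ends at level \(-1\), with type \((3;1,1)\).
This is impossible, since only one weight there can be prime to three.
In the case \((0,2)\), the new ray is \([0]_2\).
Its edge ends at level \(-1\) with type \((2;1)\) and new ray \([\hf]\).
We get \No{14}.

\textbf{Step 3: the case \((1,2)\).}
The new ray is \(\rho=(-1,0)\), at level two.
On its edge, the segment where \(\ka_2\) is active has weight two.
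A new ray at level one must lie in page 1, so it is \(y+\rho-\xi\) or \(2y-\xi=[0]_2\).
The former would meet \(\ka_1\) and \(y\) in a node at level \(\hf\), which is impossible.

If no ray appears at level one, then \(\ka_1\) becomes active on the edge at level zero.
Its segment has weight two and ends at level \(-2\).
If \([0]_2\) appears, the segment of \(\ka_2\) ends at level \(-2\).
Indeed, if it ended at level zero, the new ray \([\hf]\) of page 2 would lead to a component of type \((2,1;2)\) at level \(-1\).

In both cases there is a non-extremal component at level \(-2\).
By symmetry, it is the lower end of the edge of \(\rho\), where one color and a ray \([\hf]\) of the other page are active.
The segments found fill this edge in both pages, which leaves no room for another ray.
We get \No{16} and \No{15}, respectively.
\end{proof}

\section{Remaining case: central stabilizers}\label{s:trivial}

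Assume that \(\bG\) is trivial.
A page is \emph{multiple} if it contains a ray of multiplicity at least two.

\begin{prop}
At most one page is multiple.
\end{prop}

\begin{proof}
Suppose that three pages contain rays \(x_i\) with \(h_1\geq h_2\geq h_3\geq2\).
Then \(x_1+x_2+x_3+(h_2-h_3)\ka_3\) has \(\ell<0\) and degree at most one, against Lemma~\ref{sums}.

Suppose that pages 1 and 2 contain rays \(x\) and \(w\) with \(h_x\geq h_w\geq2\), chosen with \(h_x+h_w\) minimal.
Let \(v\) be a \(G\)-divisor of page 3.
The sum \(y=x+w+(h_w-1)\ka_3+v\) has degree two and \(\ell<0\), so it is a ray.
By Corollary~\ref{equal}, \(h_x>h_w\).
By minimality, \(h_y=1\) and \(y+\ka_1\) is not a ray.
So the regions of \(y\) and \(\ka_1\) meet.
By Proposition~\ref{corners}, a corner where \(y\) is active satisfies (N2).
The two regions therefore share an edge.
At both its ends,
\[
t_x+t_w+(h_w-1)t_{\ka_3}+t_v+h_wF=1,\qquad t_x\in\bbZ .
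\]
The three rays \(\ka_1\), \(y\) and \(x\) cannot all be active along this edge.
So \(t_x=1\) at one end.
There \(F=0\), and pages 1 and 3 each have two active rays, against (N2).
\end{proof}

For a special page which is not multiple, let \(R_p\) be the convex hull of its rays.
They are all active at \(u=0\), so \(R_p\) is a segment or a triangle.
By Lemma~\ref{sums}, its only lattice points are its vertices.

\subsection{One multiple page}

\begin{prop}
If one page is multiple, then \(X\) is one of \No5 to \No9.
\end{prop}

\begin{proof}
Let page 3 be multiple, and let \(x\) be a multiple ray.

\textbf{Step 1: the other pages.}
Let \(R'\) be the Minkowski sum of the other \(R_p\).
Suppose that it has a lattice point \(q\) which is not a vertex.
By Lemma~\ref{sums}, \(x+q\) is a ray, and \(x+2q\) is a ray or zero.
This is impossible, since \(x+q\) is not the midpoint of two rays and \(x\) is primitive.
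So \(R'\) is a parallelogram of unit area.
There are thus three special pages, and page \(i\in\{1,2\}\) has a single \(G\)-divisor \(v_i\).
The vectors \(r_i=\ka_i-v_i\) form a basis of \(N_0\).

Set \(u_i=\pr u{r_i}\) and \(a_i=\ell(r_i)\geq1\).
Give \(z\in N_3\) the coordinates \((\beta,\gamma;h)\), where \(z+h(v_1+v_2)=\beta r_1+\gamma r_2\).
Then \(\ell_z=a_1(\beta+h)+a_2(\gamma+h)-h\), and
\[
F=\min_z\frac{1+h+\beta u_1+\gamma u_2}{h}+\min(0,u_1)+\min(0,u_2).
\]
The positive \(u_1\)-axis leaves \(P\) at a node, since \(\ka_1\) is inactive along it.
This node is either \((1,0)\), with \(F>0\), or \((h+1,0)\), with a single active ray in page 3, for which \(\beta=-1\).
In both cases \((1,0)\in P\) and \(F(1,0)>0\).
So \(\beta\geq-h\) for the rays of page 3, and \(\beta\geq-1\) for the central rays.
The same holds for \(\gamma\).

\textbf{Step 2: all rays satisfy \(\beta,\gamma\geq-1\).}
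Otherwise, choose \(x\) with \(\beta\leq-2\) and \(h\) minimal.
Then \(h\geq2\), and \(-h\leq\gamma\leq0\) since \(\ell_x\leq0\).
By minimality, \(x+v_1+v_2\) and \(x+v_1+\ka_2\) are not rays.
So they define null edges, in the quadrants \(u_1\geq0\), \(\pm u_2\geq0\), with primitive normals \((\beta,\gamma)\) and \((\beta,\gamma+h)\).
Their ends have \(u_2\neq0\), by the description of the node on the \(u_1\)-axis.
They are lattice points, because a corner on the \(u_2\)-axis is \((0,-1)\) or \((0,-2)\).
Hence they contain lattice points \(u\) and \(u'\) with \(u_2\geq3\) and \(u_2'\leq-3\).
This gives
\[
h+1\geq3|\gamma|+2u_1,\qquad h+1\geq3(h-|\gamma|)+2u_1' .
\]
Adding, we find \(u_1=u_1'=0\), so \((0,\pm3)\in P\).
The coordinate \(\gamma_0\) of \(\ka_3\) then satisfies \(2+3\gamma_0\geq0\) and \(2-3(\gamma_0+1)\geq0\).
No integer does.

\textbf{Step 3: the possible rays.}
Now \(\ell_x\leq0\) forces \(a_1=a_2=1\) and \(x=(-1,-1;2)\).
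For a central ray \(\rho\), the sum \(x+\rho\) is primitive.
So \(\rho\) is \(\rho_1=(-1,0;0)\) or \(\rho_2=(0,-1;0)\).
Up to symmetry, \(\ka_3\) is \((0,0;1)\) or \((1,-1;1)\).
In the second case \(\ka_3+v_1+v_2\) is not a ray, so it defines a null edge on \(u_2=u_1+2\), in the quadrant \(u_1,u_2\geq0\).
This edge has a point with \(u_1\geq1\), where the inequality \(u_1+u_2\leq3\) given by \(x\) fails.

Thus \(\ka_3=(0,0;1)\).
This means that \(v_1,v_2\) are \([\pm\hf]\) and that \(x=[0]_2\).
The other possible rays of page 3 are \(y_1=(-1,0;1)\), \(y_2=(0,-1;1)\) and \(\nu=(-1,-1;1)\).

If there is no central ray, \(\nu\) and \(y_i\) cannot both occur, since they would both be active at the end of the \(u_i\)-axis.
This leaves \No5 to \No8.
Suppose that \(\rho_1\) is a ray.
Then \(y_1\) is a ray, for otherwise (N2) fails at \((1,-2)\).
Conditions (N1) and (N2) at \((1,0)\), \((1,1)\) and \((1,2)\) exclude \(\nu\), \(\rho_2\) and \(y_2\), in turn.
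This is \No9.
\end{proof}

\subsection{No multiple page}

Let \(R=\sum R_p\subset N_0\otimes\bbR\), so that \(F=2+\min_R\pr u\cdot\).
The vertex of \(R\) with largest \(\ell\) is \(\alpha^\vee\).
We record two facts.
The first follows from Lemma~\ref{sums}, and the second from (N1), (N2) and Proposition~\ref{corners}.
\begin{itemize}
\item[(R1)] A non-zero lattice point \(q\in R\) with \(\ell\leq0\) is primitive.
Either it is a central ray, or it is a vertex of \(R\) and \(2+\pr uq=0\) defines a null edge.
The latter is impossible if \(q\) is the sum of two central rays, or if it lies strictly between a point of \(R\) and a central ray.
\item[(R2)] Let \(e\) be an edge of \(R\), with primitive inner normal \(u_e\), and let \(d_e=-\pr{u_e}e\).
The half-line \(\bbR_+u_e\) leaves \(P\) in one of three ways.
It may leave at \(u_e\); then \(d_e\leq1\), and exactly one central ray has \(\pr{u_e}\rho=-1\).
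It may leave at \(2u_e\), under condition (N2); then \(d_e=1\), and there is no such ray.
It may leave at a corner without fixed point; then \(\alpha^\vee\in e\), and the next lattice point of \(e\) has \(\ell=1\).
\end{itemize}

\begin{lem}
The minimum of \(\ell\) on \(R\) is at most \(-2\).
\end{lem}

\begin{proof}
Otherwise there are three special pages, and their \(G\)-divisors are of the form \([c]\).
By Lemma~\ref{free}, some central ray \(\rho\) has \(\ell_\rho=-r\leq-2\).
By Lemma~\ref{sums}, every ray of every page is active somewhere on its edge.
So for \(p=1,2,3\), the interior of the edge contains a node \(\pm(c_p,1)\), where \(\ka_p\) and some \(v_p=[c_p]\) are active.

We may assume that two of these nodes equal \(u=(c,1)\), with \(c=c_1=c_2\).
As \(v_1+v_2+\ka_3=(0,2c)\), we have \(|c|\leq\hf\).
The edge contains \(u\pm w\), where \(w=(rc-1,r)\), and it avoids the corners by Proposition~\ref{corners}.
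At \(u+w\) we have \(\delta=(1+r)c\), so \(c=\hf\).
Then \(F\leq2+m\), and \(u-w\) is the lower end of the edge.
Hence the third node is also \(u\), and \(q=v_1+v_2+v_3=(-1,\frac32)\).
Now \(F(u-w)\leq2-r\).
So \(r=2\), and (N2) requires that \(\rho=(-2,0)\) and \(q\) form a basis, which they do not.
\end{proof}

\begin{prop}
If no page is multiple, then \(X\) is one of \No1 to \No4.
\end{prop}

\begin{proof}
By (R2), the minimum of \(\ell\) on \(R\) is attained at a single vertex.
We may assume that \(c\geq0\) there.
Let \(q_0=\alpha^\vee,q_1,\dots,q_r\) be the successive lattice points on the boundary of \(R\) up to this vertex, on the side of larger \(c\).
Each step is an edge of some \(R_p\), and each special page contributes, so \(r\geq3\).
By (R1), this chain does not lie on the axis \(c=0\).
So \(d_e>0\) along it.
By (R1) and (R2), two successive points form a basis, except possibly \(q_0\) and \(q_1\) when \(\ell(q_1)=1\).

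\textbf{Step 1: the possible chains.}
Let \(q_j\) be the first point with \(\ell\leq0\), so that \(j\leq2\).
For \(j<i<r\), we have \(q_{i+1}=bq_i-q_{i-1}\) with \(b\leq2\).
Since \(\ell\) decreases, \(b=2\).
So \(q_j,\dots,q_r\) lie on a line, which carries at most one central ray.
By (R1), \(r\leq j+2\).
In case of equality, \(q_{j+1}\) is a central ray, and \(q_j\) is a vertex which is not a central ray.

Assume that \(j=1\), so that \(r=3\).
By (R1), the line of the first edge carries no central ray.
Its half-line therefore ends at a corner, where a \(G\)-divisor with \(\ell=\ell(q_1)-1\) is active.
By Proposition~\ref{corners}, \(q_1=(0,1)\), and \(\Gamma\) is odd.
The chain is
\begin{itemize}
\item[(A)] \((2,0),\ (0,1),\ (-2,1),\ (-4,1)\).
\end{itemize}
Assume that \(j=2\).
Then \(\ell(q_1)=1\), and \((0,1)\) is a non-negative integral combination of \(q_1\) and \(q_2\).
So either \(q_1=(1,\hf)\) and \(q_2=(-1,\hf)\), or \(q_2=(0,1)\).
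In the latter case \(\ell(q_3)=-1\), hence \(r=4\).
Using \(c(q_r)\geq0\), we obtain the chains
\begin{itemize}
\item[(B)] \((2,0),\ (1,\hf),\ (-1,\hf),\ (-3,\hf)\);
\item[(C)] \((2,0),\ (1,\hf),\ (-1,\hf),\ (-2,0)\);
\item[(D)] \((2,0),\ (1,\hf),\ (0,1),\ (-1,\hf),\ (-2,0)\).
\end{itemize}

\textbf{Step 2: chains (A) and (B) do not occur.}
Here there are three pages.
One \(R_p\) is a segment, and each of the two others has a side \(\alpha^\vee\).
If one of these is a triangle, then \(-q_1\in R\).
Otherwise \(R\) is a parallelogram with an edge \([-\alpha^\vee,\alpha^\vee]\), for which (R2) provides a central ray \(i\alpha^\vee-q_1\).
The condition \(\ell\leq0\) and (R2) for the edge \([-\alpha^\vee,q_3]\) give \(i=0\).
In both cases, \(-\alpha^\vee=(q_3-q_1)/2\) is a central ray by (R1).
Then \(q_3=q_2-\alpha^\vee\) is the sum of two central rays.
So it is a second central ray on the line of \(q_2\), a contradiction.

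\textbf{Step 3: chains (C) and (D).}
The polygons \(R_p\) are now segments with vector \((1,\pm\hf)\) or \((2,0)\), or triangles with these three sides.
Up to symmetry, \(R\) is a square (four pages), a pentagon (two segments and a triangle), or a hexagon (three segments).
All edges have \(d_e=1\), so the central rays lie in \(R\), at most one on each edge.

The points \((-1,\pm\hf)\) are not both central rays.
Otherwise \((-2,0)\) would be one as well, by (R1).
This excludes the square, in which neither point is a vertex.
In the pentagon, one of them is not a vertex, and it is the only central ray.
This is \No4.
In the hexagon there is at most one central ray, which gives \No1, \No2 and \No3.
\end{proof}

\subsection{Existence}

To complete the proof of Theorem~\ref{main}, we apply Proposition~\ref{existence} to the 25 sets of rays in Appendix~\ref{appB}.
The vertices of \(P\) are given there.
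Each node requires one determinant of size three, which equals \(\pm1\).
By Proposition~\ref{corners}, fixed points of \(\SL_2\) occur only in \No{21} to \No{24}.
They lie at levels \(\pm4\), where the active rays are those of \(V_3\).
No two rows are related by the symmetries of Section~\ref{s:three}.

\begin{exa}
Take \No{25}, where \(\bG=D_4\).
Up to the sign of \(m\), there are three nodes, \((\delta,m)=(2,1)\), \((3,1)\) and \((2,2)\).
The corresponding triples are
\[
\{(4,1,0),[0]_2,[-\hf]\},\qquad
\{[0]_2,[-\hf],(-2,-1,0)\},\qquad
\{(2,1,0),[0],(-2,-1,-1)\},
\]
and all three are bases.
We obtain a smooth Fano fourfold of Picard rank three and degree 178.
By contrast, \(D_4\) does not occur for any smooth Fano threefold.
\end{exa}

\appendix

\section{The 104 semifree actions}\label{appA}

For each \(Y\) and \(A\) we list \(L_+\) up to symmetry, and \(L_-=-A-L_+\).
Coordinates are those of Table~\ref{threefolds}, written without commas, with \(\bar1=-1\) and \(\bar2=-2\).
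A bracket gives the number of inequivalent choices of short and long caps, when it exceeds one.

\[
\small
\begin{array}{lllr}
\toprule
Y&A&L_+&\text{count}\\
\midrule
V_{22}&0&0&1\\
V_5&0&0,\ 1&2\\
Q^3&0&0,\ 1,\ 2&3\\
\bbP^3&0&0,\ 1\,[2],\ 2,\ 3&5\\
2.21&0&00&1\\
2.27&0&00,\ 10\,[2],\ 1\bar1\,[2]&5\\
&2\bar1&\bar10\,[4]&4\\
W&0&00,\ 10\,[2],\ 11,\ 1\bar1\,[3]&7\\
&20&\bar10\,[3],\ \bar11\,[2]&5\\
\bbP^1\times\bbP^2&0&00,\ 10\,[2],\ 20,\ \bar21\,[2],\ \bar11\,[4],\ 01\,[2],\ 11\,[2],\ 21&15\\
&12&0\bar1\,[4],\ 1\bar1\,[2]&6\\
&20&\bar10\,[3],\ \bar11\,[4],\ 00,\ 01,\ 0\bar1\,[2]&11\\
3.13&0&000,\ 01\bar1&2\\
3.17&0&000,\ 100\,[2],\ 00\bar1,\ 10\bar1\,[2],\ 01\bar1&7\\
&011&00\bar1&1\\
&11\bar1&0\bar10\,[2],\ 0\bar11\,[2]&4\\
(\bbP^1)^3&0&000,\ 100\,[2],\ 110,\ 1\bar10\,[3],\ 111,\ 11\bar1\,[2]&10\\
&110&000,\ 001,\ 00\bar1\,[2],\ \bar100\,[3],\ \bar101\,[2]&9\\
4.6&0&0000,\ 011\bar1,\ 00\bar10,\ 01\bar10&4\\
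&00\bar11&011\bar1&1\\
&111\bar1&0\bar1\bar11&1\\
\bottomrule
\end{array}
\]

\section{The 25 other actions}\label{appB}

The table lists the \(G\)-divisors, with the conventions of Section~\ref{s:three}.
The group \(\Gamma\) is always even, and the rays determine \(\varepsilon\) and the \(\theta_p\), hence \(\Gamma\).
We also give the vertices \((\delta,m)\) of \(P\) with \(\delta>0\), the Picard rank, and the anticanonical degree.

\[
\footnotesize
\arraycolsep=3.5pt
\renewcommand{\arraystretch}{1.2}
\begin{array}{rllllllcc}
\toprule
&\bG&\text{page 1}&\text{page 2}&\text{page 3}&\text{central}&\text{vertices}&\text{Pic}&\text{degree}\\
\midrule
\No1&1&[\hf]&[-\hf]&\nu&&(1,\pm4),(2,\pm2)&2&384\\
\No2&1&[\hf]&[-\hf]&\nu&(-2,0)&(1,\pm4),(\frac32,\pm3)&3&304\\
\No3&1&[\hf]&[-\hf]&\nu&(-1,\hf)&(1,4),(2,2),(2,0),(\hf,-3)&3&320\\
\No4&1&[\hf]&[-\hf]&\nu,[\hf]&(-1,\hf)&(1,4),(2,2),(2,0),(1,-2)&4&294\\
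\No5&1&[\hf]&[-\hf]&[0]_2&&(\hf,\pm3),(\frac52,\pm3)&2&432\\
\No6&1&[\hf]&[-\hf]&[0]_2,[\hf]&&(\hf,3),(\frac52,3),(\frac52,-1),(2,-2)&3&368\\
\No7&1&[\hf]&[-\hf]&[0]_2,[\pm\hf]&&(2,\pm2),(\frac52,\pm1)&4&304\\
\No8&1&[\hf]&[-\hf]&[0]_2,\nu&&(\hf,\pm3),(\frac32,\pm3),(2,\pm2)&3&304\\
\No9&1&[\hf]&[-\hf]&[0]_2,[\hf]&(-1,\hf)&(\hf,3),(\frac52,3),(\frac52,1),(1,-2)&4&309\\
\midrule
\No{10}&\bbZ_2&[-\qt]&[\qt]&[0]_2&&(\hf,\pm5),(\frac52,\pm1)&2&240\\
\No{11}&\bbZ_2&[-\qt]&&[0]_2,[\hf]&&(\hf,5),(\frac72,-1),(3,-2)&2&270\\
\No{12}&\bbZ_2&[\qt]&&[0]_2,[\pm\hf]&&(3,2),(\frac72,1),(\frac52,-1),(1,-2)&3&223\\
\No{13}&\bbZ_2&[\qt]&[-\qt]&\nu&(-2,0)&(1,\pm6),(\frac32,\pm3)&3&262\\
\No{14}&\bbZ_2&[0]_2,[\pm\hf]&&[0]&&(1,\pm3),(3,\pm1)&3&320\\
\No{15}&\bbZ_2&[0]_2,[\pm\hf]&&[0]&(-1,0)&(1,\pm3),(2,\pm2)&4&246\\
\No{16}&\bbZ_2&[-\hf]&[\hf]&[0]&(-1,0)&(1,\pm3),(2,\pm2)&3&272\\
\No{17}&\bbZ_2&[-\qt],[\hf]_2,[\frac34]&&[-\hf]&&(1,2),(\frac52,1),(\frac72,-1),(\frac52,-3)&3&321\\
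\No{18}&\bbZ_3&[\frac13]&[-\frac13]&[0]&(-1,0)&(1,\pm4),(2,\pm2)&3&220\\
\midrule
\No{19}&D_2&[0]&&[0]_2,[\pm\hf]&&(2,\pm2),(3,\pm1)&3&208\\
\No{20}&D_3&[\qt]&&[0]_2,[\pm\hf]&&(3,2),(\frac72,1),(\frac52,-1),(1,-2)&3&203\\
\No{21}&D_3&[-\qt]&[\qt]&&&(3,\pm2)&1&288\\
\No{22}&D_3&[-\qt]&[\qt]&[0]_2&&(\frac32,\pm3),(\frac52,\pm1)&2&178\\
\No{23}&D_3&[-\qt]&[\qt]&[\hf]&&(3,2),(3,0),(\frac52,-1),(1,-2)&2&225\\
\No{24}&D_3&[-\qt]&&[0]_2,[\hf]&&(\frac32,3),(\frac72,-1),(3,-2)&2&229\\
\No{25}&D_4&[0]&&[0]_2,[\pm\hf]&&(2,\pm2),(3,\pm1)&3&178\\
\bottomrule
\end{array}
\]

\end{document}
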